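\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title{On the invariant theory for tame and wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite-dimensional algebra is tame if and only if the fields of rational invariants on the irreducible components of its Brill--Noether loci are purely transcendental. This is also equivalent to the rationality of all irreducible components of its quiver Grassmannians.

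For an arbitrary wild algebra, we show that every finitely generated field occurs as such a field of rational invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. Algebras are associative, unital and finite-dimensional over $k$. Modules are left modules, and are finite-dimensional unless we say otherwise.

By Drozd's theorem \cite{Dro}, every algebra is either tame or wild. It is natural to ask whether one can tell which is the case from the invariant theory of the groups $\GL(\dd)$ acting on the module varieties $\module(A,\dd)$. Carroll and Chindris \cite[Theorem 1(1)]{CC} proved that, for an acyclic gentle algebra, the field of rational invariants $k(C)^{\GL(\dd)}$ is purely transcendental for every irreducible component $C\subseteq\module(A,\dd)$. This had been proved for tame quivers by Ringel \cite{R80}, and for tame quasi-tilted algebras by Chindris \cite{C11,C13}. It is conjectured in \cite[Section 7]{CC} that the same holds for all tame algebras, and that an algebra is tame exactly when the field attached to each indecomposable component is $k$ or $k(t)$.

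The proposed characterization is false as stated. Chindris, Kinser and Weyman \cite{CKW} found wild algebras for which every irreducible component contains a dense orbit. In this paper we show that it becomes true, for all algebras, once the class of varieties is enlarged. For an $A$-module $X$ and an integer $r\geq 0$, consider the closed set
$$
W^r_X(\dd)=\{M\in\module(A,\dd)\mid \dim_k\Hom_A(X,M)\geq r\}.
$$
By analogy with line bundles on curves, we call it a \emph{Brill--Noether locus}, and we call its irreducible components \emph{Brill--Noether components}. For $r=0$ these are the irreducible components of $\module(A,\dd)$.

\begin{theorem}\label{main-1}
For any algebra $A$, the following statements are equivalent:
\begin{enumerate}
\item $A$ is tame;
\item for every Brill--Noether component $C$, the field $k(C)^{\GL(\dd)}$ is purely transcendental over $k$;
\item for every indecomposable Brill--Noether component $C$, the field $k(C)^{\GL(\dd)}$ is $k$ or $k(t)$;
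\item every irreducible component of every quiver Grassmannian of $A$ is rational.
\end{enumerate}
When they hold, the transcendence degree in $(2)$ is the number of indecomposable summands of the general module in $C$ that move in one-parameter families.
\end{theorem}

The rationality theorem of \cite{CC} is the case of $(1)\Rightarrow(2)$ in which $A$ is acyclic gentle and $r=0$. Theorem \ref{main-1} extends it to all tame algebras and all Brill--Noether components, and shows that in this form it extends no further. Our second result says that for wild algebras it fails as badly as it can.

\begin{theorem}\label{main-2}
Let $A$ be any wild algebra and let $K$ be any finitely generated field extension of $k$. Then:
\begin{enumerate}
\item $A$ has a Brill--Noether component $C$ with $k(C)^{\GL(\dd)}\simeq K$;
\item some quiver Grassmannian of $A$ has an irreducible component whose function field is purely transcendental over $K$.
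\end{enumerate}
\end{theorem}

Results of this kind are known for path algebras. Every projective variety is a quiver Grassmannian \cite{Rei}, even for a prescribed wild acyclic quiver \cite{R18}, and the representation type of a quiver can be read off its quiver Grassmannians \cite{LW}. Ringel \cite{R14} showed that a \emph{controlled} wild algebra realizes every projective variety as an Auslander variety, but not necessarily as a quiver Grassmannian. Theorem \ref{main-2} needs no control hypothesis.

The implication $(1)\Rightarrow(2)$ is short, and close in spirit to arguments in \cite{C11,CC,CK}. Most of the work goes into Theorem \ref{main-2}. A wild algebra has large families of modules, but we have to find families that are cut out by conditions on dimensions of Hom spaces. For this we use Crawley-Boevey's theory of modules of finite length over their endomorphism rings \cite{CB91,CB92}, and the pp-definable subgroups from the model theory of modules \cite{Pre}. The idea of reading the parameters of a wild family back from definable subgroups appears, for finitely controlled wild algebras, in work of Gregory and Prest \cite{GP}.

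Section \ref{background} collects the background. In Section \ref{rational} we relate fields of rational invariants to quiver Grassmannians. Sections \ref{tame} and \ref{wild} deal with tame and wild algebras, respectively. The main theorems are proved in Section \ref{proofs}, and Section \ref{remarks} discusses what they leave open.

\section{Background}\label{background}
\subsection{Tame and wild algebras}
Up to Morita equivalence, $A=kQ/I$ is a bound quiver algebra. We write $\module(A,\dd)$ for the variety of its representations of dimension vector $\dd$. The $\GL(\dd)$-orbits are the isomorphism classes. We put $\hom(X,M)=\dim_k\Hom_A(X,M)$, and $A_{\OO}=A\otimes_k\OO$ for a commutative $k$-algebra $\OO$.

Suppose that $A$ is tame, and fix a dimension vector $\ee$. By \cite{DS,CB88}, there are finitely many morphisms $f:U\to\module(A,\ee)$, with $U\subseteq\mathbb A^1$ open and dense, having the following properties. The values of each $f$ are pairwise non-isomorphic indecomposable modules. All but finitely many isomorphism classes of indecomposables of dimension vector $\ee$ occur among the values. We call these morphisms \emph{one-parameter families}. Representation-finite algebras count as tame.

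For wild algebras, we need the version of Drozd's theorem that allows infinite-dimensional modules. This is the form in which it is proved in \cite[Definition 22.2 and Section 27]{BSZ}; see also \cite{CB91}.

\begin{theorem}[Drozd]\label{drozd}
If $A$ is not tame, there is an $A$-$k\langle x,y\rangle$-bimodule $B$, free of finite rank over $k\langle x,y\rangle$, such that $B\otimes_{k\langle x,y\rangle}V$ is an indecomposable $A$-module for every indecomposable $k\langle x,y\rangle$-module $V$, finite-dimensional or not.
\end{theorem}

We also use the following fact \cite[Section 4]{CB92}: an indecomposable module which has finite length over its endomorphism ring has a local endomorphism ring.

\subsection{Brill--Noether components}
The function $\hom(X,-)$ is upper semicontinuous on $\module(A,\dd)$. Hence $W^r_X(\dd)$ is closed, and its irreducible components are $\GL(\dd)$-invariant. On a subvariety where $\hom(X,-)$ is constant, the spaces $\Hom_A(X,M)$ form a vector bundle.

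A component is \emph{indecomposable} if it has a dense open subset of indecomposable modules. We write $C_1\oplus C_2$ for the set of modules isomorphic to $M_1\oplus M_2$ with $M_i\in C_i$.

\begin{lemma}\label{sum}
A Brill--Noether component $C$ in dimension $\dd\neq0$ which is not indecomposable equals $\overline{C_1\oplus C_2}$ for some Brill--Noether components $C_1,C_2$ with smaller dimension vectors.
\end{lemma}

\begin{proof}
Let $C$ be a component of $W^r_X(\dd)$. The decomposable modules in $W^r_X(\dd)$ form the union of the finitely many sets $C_1\oplus C_2$, where $C_i$ is a component of $W^{r_i}_X(\dd_i)$, $\dd_i\neq0$, $\dd_1+\dd_2=\dd$ and $r_1+r_2=r$. These sets are irreducible and constructible. By assumption, $C$ lies in the closure of one of them, and so it equals that closure.
\end{proof}

\section{Rational invariants}\label{rational}
Let $C\subseteq\module(A,\dd)$ be closed, irreducible and $\GL(\dd)$-invariant. By Rosenlicht's theorem \cite{Ros}, a dense open subset of $C$ has a geometric quotient, with function field $k(C)^{\GL(\dd)}$.

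A \emph{normal form} for $C$ is a morphism $\sigma:Y\to C$ from an irreducible variety such that the modules $\sigma(y)$ are pairwise non-isomorphic and $\GL(\dd)\sigma(Y)$ is dense in $C$. The induced rational map from $Y$ to the quotient is dominant and generically injective. It is therefore birational, and
\begin{equation}\label{normal-form}
k(C)^{\GL(\dd)}\simeq k(Y).
\end{equation}

The next lemma is an instance of the usual reduction of matrix problems one entry at a time; compare \cite{Miy,Ser}.

\begin{lemma}\label{slice}
Let $K\supseteq k$ be a field, $E$ a finite-dimensional $K$-algebra and $H$ a finite-dimensional $E$-module. Regard $H$ as an affine space over $K$, with the action of the algebraic group $E^\times$. Then $K(H)^{E^\times}$ is purely transcendental over $K$.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $J\subseteq E$ be a subspace closed under multiplication, and let $\Lambda\subseteq H$ be an affine subspace with direction $H'$ such that $J\Lambda\subseteq H'$. Then $JH'\subseteq H'$, and the group $G_J=E^\times\cap(1+J)$ acts on $\Lambda$. We show by induction on $\dim H'$ that $K(\Lambda)^{G_J}$ is purely transcendental over $K$. The lemma is the case $J=E$, $\Lambda=H$.

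There is nothing to prove if $H'=0$. Otherwise, let $H''$ be a maximal proper $J$-stable subspace of $H'$. For $h\in\Lambda$, the image of $Jh$ in $H'/H''$ is $J$-stable, so it is either zero or everything.

Suppose that it is everything for some $h$. Then the image of $h$ in $\Lambda/H''$ has an open orbit, with stabilizer $G_{J'}$, where $J'=\{a\in J\mid ah\in H''\}$. Restriction to the fiber gives $K(\Lambda)^{G_J}\simeq K(h+H'')^{G_{J'}}$, and induction applies.

In the remaining case $J\Lambda\subseteq H''$. Then $\Lambda/H''$ is an affine line on which $G_J$ acts trivially. If $t$ is a coordinate on this line, we apply the induction hypothesis, over $K(t)$, to the generic fiber of $\Lambda\to\Lambda/H''$.
\end{proof}

The \emph{quiver Grassmannian} $\Gr^{\dd}(X)$ is the projective variety of submodules $U\subseteq X$ such that $X/U$ has dimension vector $\dd$. Let $\Epi(X,\dd)$ be the variety of pairs $(M,\varphi)$ with $M\in\module(A,\dd)$ and $\varphi:X\to M$ an epimorphism. Taking kernels makes it a principal $\GL(\dd)$-bundle over $\Gr^{\dd}(X)$.

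For $C$ as above, let $r$ be the minimum of $\hom(X,-)$ on $C$. The pairs $(M,\varphi)$ with $M\in C$ and $\hom(X,M)=r$ form an open subset $\Epi(X,C)$ of a vector bundle of rank $r$. If it is non-empty, it is irreducible of dimension $\dim C+r$, and we denote by $Z(X,C)$ the closure of its image in $\Gr^{\dd}(X)$.

\begin{prop}\label{grass}
\
\begin{enumerate}
\item Every irreducible component of $\Gr^{\dd}(X)$ equals $Z(X,C)$ for an irreducible component $C$ of some $W^r_X(\dd)$.
\item For every Brill--Noether component $C$, there is a module $X'$ such that $Z(X',C)$ is an irreducible component of $\Gr^{\dd}(X')$.
\item If $C$ has a normal form and $\Epi(X,C)\neq\emptyset$, then the function field of $Z(X,C)$ is purely transcendental over $k(C)^{\GL(\dd)}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ Let $Z$ be an irreducible component of $\Epi(X,\dd)$, and let $r$ be the minimum of $\hom(X,M)$ on $Z$. The image of $Z$ in $\module(A,\dd)$ lies in a component $C$ of $W^r_X(\dd)$, and the minimum of $\hom(X,-)$ on $C$ is again $r$. So the irreducible set $\Epi(X,C)$ contains a dense subset of $Z$. Hence its closure is $Z$.

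$(2)$ Let $C$ be a component of $W^r_X(\dd)$. We may assume that $r$ is the minimum of $\hom(X,-)$ on $C$. Let $d=\sum_i\dd(i)$, choose $l>\dim\module(A,\dd)$, and put $X'=X^l\oplus A^d$. Then $\Epi(X',C)\neq\emptyset$ and $\hom(X',M)=l\hom(X,M)+d^2$.

By the proof of $(1)$, a component of $\Epi(X',\dd)$ containing $\Epi(X',C)$ is the closure of some $\Epi(X',C')$, and then $C\subseteq C'$. If $r'$ is the minimum of $\hom(X,-)$ on $C'$, we have $\dim C'+lr'\geq\dim C+lr$. Our choice of $l$ forces $r'\geq r$. So $C'\subseteq W^r_X(\dd)$, and $C'=C$.

$(3)$ Let $\sigma:Y\to C$ be a normal form. After shrinking $Y$, the spaces $\Hom_A(X,\sigma(y))$ and $\End_A(\sigma(y))$ form vector bundles on $Y$. Their generic fibers are a module $H$ and an algebra $E$ over $K=k(Y)$. On the epimorphisms in the first bundle, $\varphi\mapsto\ker\varphi$ is a dominant morphism to $Z(X,C)$. Its fibers are the orbits of the groups $\Aut_A(\sigma(y))$, because the modules $\sigma(y)$ are pairwise non-isomorphic. Hence the function field of $Z(X,C)$ is $K(H)^{E^\times}$. Now apply Lemma \ref{slice} and \eqref{normal-form}.
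\end{proof}

\section{Tame algebras}\label{tame}

\begin{prop}\label{tame-prop}
Let $A$ be tame and let $C$ be a component of $W^r_X(\dd)$. There are one-parameter families $f_1,\ldots,f_s$, integers $m_i\geq 0$ and a module $R$ such that the general module in $C$ is isomorphic to
\begin{equation}\label{general}
R\oplus\bigoplus_{i=1}^s\bigoplus_{j=1}^{m_i}f_i(\lambda_{ij})
\end{equation}
with general $\lambda_{ij}$. Moreover, $C$ has a normal form defined on an open subset of $\mathbb A^{m_1+\cdots+m_s}$. The elementary symmetric functions of $\lambda_{i1},\ldots,\lambda_{im_i}$, for $1\leq i\leq s$, are algebraically independent generators of $k(C)^{\GL(\dd)}$.
\end{prop}

\begin{proof}
Choose one-parameter families $f_i:U_i\to\module(A,\ee_i)$, $1\leq i\leq s$, which cover all but finitely many indecomposables of dimension vector at most $\dd$. By constructibility, two families that share infinitely many isomorphism classes share all but finitely many. So, after discarding some families and shrinking the $U_i$, we may assume that different families share no isomorphism class, and that $\hom(X,f_i(\lambda))$ does not depend on $\lambda\in U_i$. Call the finitely many indecomposables that are left over \emph{exceptional}.

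Fix a direct sum $R$ of exceptional modules and a tuple $m=(m_i)$. Let $S(R,m)$ be the set of points of $\module(A,\dd)$ isomorphic to a module \eqref{general} with $\lambda_{ij}\in U_i$. The finitely many non-empty sets $S(R,m)$ cover $\module(A,\dd)$. Each is irreducible and constructible, and $\hom(X,-)$ is constant on it. Hence $W^r_X(\dd)$ is a union of such sets, and $C=\overline{S(R,m)}$ for some $R$ and $m$.

Let $Y$ be the variety of tuples $(p_1,\ldots,p_s)$, where $p_i$ is a monic polynomial of degree $m_i$ with distinct roots, all lying in $U_i$. Through the coefficients of the $p_i$, it is an open subset of $\mathbb A^{m_1+\cdots+m_s}$. Let $f_i(p_i)$ be the module obtained by substituting the companion matrix of $p_i$ for $\lambda$ in the matrix entries of $f_i(\lambda)$. It is isomorphic to the direct sum of the $f_i(\lambda)$ over the roots $\lambda$ of $p_i$. By the Krull--Schmidt theorem,
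$$
(p_1,\ldots,p_s)\longmapsto R\oplus f_1(p_1)\oplus\cdots\oplus f_s(p_s)
$$
is a normal form for $C$. The last assertion follows from \eqref{normal-form}.
\end{proof}

\section{Wild algebras}\label{wild}
In this section we allow infinite-dimensional $A$-modules. If $K\supseteq k$ is a field, a \emph{finite} $A_K$-module is one of finite dimension over $K$. The elements of $\Hom_A$ and $\End_A$ are \emph{not} required to be $K$-linear. Thus, for a non-zero $A_K$-module $G$, the field $K$ is a subring of $\End_A(G)$, in general not a central one.

\subsection{Definable subspaces}
Let $N$ be a finite-dimensional $A$-module and $\nu\in N^l$. For any $A$-module $M$, put
$$
\Phi(M)=\{\varphi(\nu)\mid\varphi\in\Hom_A(N,M)\}\subseteq M^l.
$$
We call $\Phi$ the \emph{definable subspace} given by $(N,\nu)$; these are the pp-definable subgroups of \cite{Pre}. Equivalently, $\Phi(M)$ is a coordinate projection of the set of solutions in $M$ of a fixed finite system of homogeneous linear equations over $A$. It follows that sums and intersections of definable subspaces are definable, and so are their images and preimages under matrices with entries in $k$. We write $A\nu$ for the submodule generated by the coordinates of $\nu$. We use the following properties.

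\begin{enumerate}
\item[(D1)] A homomorphism $M\to M'$ maps $\Phi(M)$ into $\Phi(M')$. In particular, $\Phi(M)$ is an $\End_A(M)$-submodule of $M^l$.

\item[(D2)] If $M$ is finite-dimensional, then $\dim_k\Phi(M)=\hom(N,M)-\hom(N/A\nu,M)$. On a subvariety of $\module(A,\dd)$ where both terms are constant, the spaces $\Phi(M)$ form a vector bundle.

\item[(D3)] Let $\OO$ be the coordinate ring of an irreducible affine variety, and let $\M$ be an $A_{\OO}$-module which is finitely generated over $\OO$. After inverting one non-zero element of $\OO$, the module $\M$ is free, $\Phi(\M)$ is a free direct summand of $\M^l$, and $\Phi(\M\otimes_{\OO}V)=\Phi(\M)\otimes_{\OO}V$ for all $\OO$-modules $V$.
\end{enumerate}
For (D3), note that $\Phi(\M)$ is a projection of the kernel of a matrix over $\OO$. It suffices to localize until the kernels, images and cokernels of this matrix and of this projection are free.

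The next lemma is a form of a well-known property of endofinite modules \cite{CB92}.

\begin{lemma}\label{definable}
Let $G$ be a finite $A_K$-module, $M$ any $A$-module and $u\in M^l$. There is a definable subspace $\Phi$ such that $u\in\Phi(M)$ and
$\Phi(G)=\{\varphi(u)\mid\varphi\in\Hom_A(M,G)\}$.
\end{lemma}

\begin{proof}
Let $G^*=\Hom_K(G,K)$. For a submodule $N\subseteq M$ containing the coordinates of $u$, define
$$
\tau_N:(G^*)^l\to G^*\otimes_AN,\qquad(\xi_i)\mapsto\sum_i\xi_i\otimes u_i.
$$
Its $K$-dual is the evaluation map $\Hom_A(N,G)\to G^l$, $\varphi\mapsto\varphi(u)$. So the image of the evaluation map is the annihilator of $\ker\tau_N$. Tensor products commute with direct limits, so $\ker\tau_M$ is the directed union of the $\ker\tau_N$ with $N$ finite-dimensional. Since $(G^*)^l$ has finite dimension over $K$, we have $\ker\tau_M=\ker\tau_N$ for one such $N$. Take the definable subspace given by $(N,u)$.
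\end{proof}

\subsection{Families with definable parameters}
We first look for a large family whose generic member has a line on which every endomorphism acts by a scalar.

\begin{lemma}\label{cutting}
Let $A$ be wild and $m\geq 1$. There are an irreducible affine variety $Y$ with $\dim Y>m$, a finite $A_{k(Y)}$-module $G$, and a non-zero $g\in G$, such that $k(Y)g$ is an $\End_A(G)$-submodule on which every endomorphism acts by a scalar in $k(Y)$.
\end{lemma}

\begin{proof}
Let $B$ be as in Theorem \ref{drozd}, of rank $b$. Choose $q$ with $q-\log_2(b(q+1))>m$, and put $P=k[x_1,\ldots,x_q]$. Fix distinct scalars $c_0,\ldots,c_q\in k$. For a $P$-module $V$, make $V^{q+1}$ a $k\langle x,y\rangle$-module by
$$
x(v_0,\ldots,v_q)=(c_0v_0,\ldots,c_qv_q),\qquad
y(v_0,\ldots,v_q)=\Big(\sum_{i=1}^qx_iv_i,\,v_0,\ldots,v_0\Big).
$$
An endomorphism of this module is diagonal because it commutes with $x$. Its diagonal entries are equal and $P$-linear because it commutes with $y$. So its endomorphism ring is $\End_P(V)$. Therefore $\M=B\otimes_{k\langle x,y\rangle}P^{q+1}$ is an $A_P$-module, free of rank $b(q+1)$ over $P$, such that $\M\otimes_PV$ is indecomposable over $A$ whenever $V$ is indecomposable over $P$.

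Let $Y\subseteq\mathbb A^q$ be closed and irreducible. The $P$-module $k(Y)$ is indecomposable, so $G_Y=\M\otimes_Pk(Y)$ is an indecomposable $A$-module. It has finite length over $E_Y=\End_A(G_Y)\supseteq k(Y)$, and hence $E_Y$ is local. Its residue division ring $D_Y$ is its only simple module. Let $n(Y)$ be the dimension of $D_Y$ as a left vector space over $k(Y)$. Then $n(Y)$ divides the $k(Y)$-dimension of every $E_Y$-submodule of $G_Y$. In particular, $n(Y)\leq b(q+1)$.

\smallskip
\noindent\emph{Claim. If $n(Y)>1$, there is a closed irreducible $Y'\subset Y$ of codimension one such that $n(Y')$ is a proper divisor of $n(Y)$.}
\smallskip

Put $n=n(Y)$, and let $\Sigma=E_Yg\simeq D_Y$ be a simple submodule of $G_Y$. Choose $\delta\in D_Y\setminus k(Y)$. Right multiplication by $\delta$ is an $E_Y$-linear, hence $k(Y)$-linear, endomorphism $a$ of $\Sigma$. It is not a scalar, and $a-c$ is invertible for all $c\in k$. Its graph is $E_Y(g,ag)$. By Lemma \ref{definable}, this graph equals $\Gamma(G_Y)$ for a definable subspace $\Gamma$.

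Apply (D3) to $\Gamma$. We obtain a dense affine open set $Y^\circ\subseteq Y$ over which $\Gamma$ commutes with base change, and is the graph of an endomorphism $a$ of a free direct summand of rank $n$. Shrinking $Y^\circ$, we may assume that $a$ is non-scalar at every point. Let $c\in k$ be an eigenvalue of $a$ at some point of $Y^\circ$. The function $\det(a-c)$ is non-zero and has a zero on $Y^\circ$. Let $Y'$ be the closure of a component of its zero set; it has codimension one in $Y$.

At the generic point of $Y'$, the operator $a-c$ is neither zero nor invertible. So the first projection of $\Gamma(G_{Y'})$ has dimension $n$ over $k(Y')$, while
$$
\{v\in G_{Y'}\mid(v,cv)\in\Gamma(G_{Y'})\}
$$
has dimension strictly between $0$ and $n$. By (D1), both are $E_{Y'}$-submodules of $G_{Y'}$. Hence $n(Y')$ divides both dimensions, and the claim follows.

\smallskip
Start with $Y=\mathbb A^q$ and apply the claim repeatedly. Each step at least halves $n(Y)$. After at most $\log_2(b(q+1))$ steps we reach a variety $Y$ with $n(Y)=1$ and $\dim Y>m$. Then $D_Y=k(Y)$, and any generator $g$ of a simple $E_Y$-submodule of $G=G_Y$ has the required property.
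\end{proof}

We have no control over the birational type of this variety $Y$. To obtain a prescribed field, we pass to tangent vectors at one of its points.

\begin{prop}\label{slopes}
Let $A$ be wild and let $K=k(y_1,\ldots,y_m)$ be a finitely generated field. There are a finite $A_K$-module $G$, a non-zero $g\in G$ and a definable subspace $\Psi$ such that
\begin{equation}\label{line}
\Psi(G)=K\cdot(g,y_1g,\ldots,y_mg).
\end{equation}
\end{prop}

\begin{proof}
Let $Y$, $G_1$, $g_1$ be as in Lemma \ref{cutting}. Choose algebraically independent $z_0,\ldots,z_m\in k(Y)$. Endomorphisms act on $k(Y)g_1$ by scalars, so Lemma \ref{definable} gives a definable subspace $\Phi$ with
$$
\Phi(G_1)=k(Y)\cdot(g_1,z_0g_1,\ldots,z_mg_1).
$$
Replace $Y$ by a small dense affine open subset, with coordinate ring $\OO$. We may then assume that the $z_i$ lie in $\OO$, and that $G_1$ is the generic fiber of an $A_{\OO}$-module $\M$ which is free of finite rank over $\OO$, with $g_1$ part of a basis. By (D3), we may also assume that $\Phi(\M)=\OO\cdot(g_1,z_0g_1,\ldots,z_mg_1)$ and that $\Phi$ commutes with base change.

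Choose a smooth point $p\in Y$ at which $dz_0,\ldots,dz_m$ are linearly independent, and put $y_0=1$. There is a $K$-valued tangent vector at $p$ on which $dz_i$ takes the value $y_i$ for each $i$. In other words, there is a $k$-algebra homomorphism
$$
\OO\to K[\varepsilon]/(\varepsilon^2),\qquad z_i\mapsto z_i(p)+y_i\varepsilon.
$$
Let $G=\M\otimes_{\OO}K[\varepsilon]/(\varepsilon^2)$ and $g=g_1\otimes\varepsilon$. Define
$$
\Psi(M)=\{(v_0-z_0(p)v,\ldots,v_m-z_m(p)v)\mid(v,v_0,\ldots,v_m)\in\Phi(M)\}.
$$
Since $\Phi(G)=\Phi(\M)\otimes_{\OO}K[\varepsilon]/(\varepsilon^2)$, we obtain \eqref{line}.
\end{proof}

\subsection{Universal families}
Equation \eqref{line} recovers the $y_i$ from the module $G$. But the family defined by $G$ may have further deformations which no Brill--Noether condition detects. To remove them, we replace $G$ by a module that is universal for having an element of $\Psi$ with slopes $y_1,\ldots,y_m$.

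\begin{prop}\label{universal}
Let $A$ be any algebra, and let $K=k(y_1,\ldots,y_m)$ with $y_1$ transcendental over $k$. Suppose that there are a finite $A_K$-module $G$, a non-zero $g\in G$ and a definable subspace $\Psi$ satisfying \eqref{line}. Then some Brill--Noether component of $A$ has a normal form $Y\to C$ with $k(Y)=K$.
\end{prop}

\begin{proof}
Let $\Psi$ be given by $(N,\nu)$, where $\nu=(\nu_0,\ldots,\nu_m)$.

\smallskip
\noindent\emph{Step 1: the module $L$.}
For an $A$-module $M$, let $\rej M$ be the intersection of the kernels of all homomorphisms $M\to G$. This is a subfunctor of the identity which commutes with direct sums, and $\rej(M/\rej M)=0$. If $M$ is an $A_K$-module, then $\rej M$ is an $A_K$-submodule. Define finite $A_K$-modules
$$
\widetilde L=(N\otimes_kK)\Big/\sum_{i=1}^mA_K(\nu_i\otimes1-\nu_0\otimes y_i),
\qquad L=\widetilde L/\rej\widetilde L.
$$
The image of $\nu$ in $L^{m+1}$ has the form $\omega=(u,y_1u,\ldots,y_mu)$, and $K\omega\subseteq\Psi(L)$. By \eqref{line}, some homomorphism $N\to G$ sends $\nu$ to $(g,y_1g,\ldots,y_mg)$. It induces a $K$-linear homomorphism $\pi:L\to G$ with $\pi(u)=g$. Thus $u\neq0$ and $\Psi(G)=K\pi(\omega)$.

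\smallskip
\noindent\emph{Step 2: $\End_A(L)\,\omega=K\omega$.}
Let $\rho\in\End_A(L)$. Since $\pi\rho(\omega)\in\Psi(G)$, after subtracting an element of $K$ from $\rho$ we may assume that $\pi\rho(\omega)=0$. We must show that $\rho(\omega)=0$. As $\rej L=0$, it is enough to show that $\varphi\rho(\omega)=0$ for every $\varphi\in\Hom_A(L,G)$. Subtracting a $K$-multiple of $\pi$ from $\varphi$ does not change $\varphi\rho(\omega)$, so we may assume that $\varphi(\omega)=0$.

For every $f\in K$ we have $\varphi(f\omega)\in\Psi(G)$, and therefore $\varphi(y_ifu)=y_i\varphi(fu)$ for all $i$. So the restriction of $\varphi$ to $Ku$ is linear over $k[y_1,\ldots,y_m]$, and hence over $K$. It follows that $\varphi(Ku)=0$. Put $N'=(N/A\nu)/\rej(N/A\nu)$. The natural map $\widetilde L\to(N/A\nu)\otimes_kK$ induces $\kappa:L\to N'\otimes_kK$. Because $\varphi(Ku)=0$, we can write $\varphi=\psi\kappa$ with $\psi\in\Hom_A(N'\otimes_kK,G)$.

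Consider the elements
$$
w^{(j)}=\kappa\rho(y_1^j\omega)\in\Psi(N'\otimes_kK),\qquad j\geq0.
$$
Their coordinates satisfy $w^{(j+1)}_0=w^{(j)}_1$. A $k$-basis of $K$ decomposes $N'\otimes_kK$ as a direct sum of copies of $N'$. Fix one copy, let $v^{(j)}\in\Psi(N')$ be the component of $w^{(j)}$ in it, and let $\psi':N'\to G$ be the restriction of $\psi$. Since $\psi'(v^{(j)})\in\Psi(G)$,
$$
\psi'(v_0^{(j+1)})=\psi'(v_1^{(j)})=y_1\psi'(v_0^{(j)}).
$$
So all the vectors $y_1^j\psi'(v_0^{(0)})$ lie in $\psi'(N')$, which is finite-dimensional over $k$. As $y_1$ is transcendental, $\psi'(v_0^{(0)})=0$. By \eqref{line}, this gives $\psi'(v^{(0)})=0$. Summing over the copies of $N'$, we get $\varphi\rho(\omega)=\psi(w^{(0)})=0$, as required.

\smallskip
\noindent\emph{Step 3: the defining conditions.}
By Step 2 and Lemma \ref{definable}, there is a definable subspace $\Omega$ with $\Omega(L)=K\omega$. Intersecting with $\Psi$, we may assume that $\Omega\subseteq\Psi$.

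Next, apply Lemma \ref{definable} to $G$ and to each element of a $K$-basis of $\rej\widetilde L$, and let $T$ be the sum of the resulting definable subspaces. Then $T(G)=0$, so $T(M)\subseteq\rej M$ for all $M$ by (D1). Hence
$$
T(\widetilde L)=\rej\widetilde L,\qquad T(L)=0.
$$

Let $\overline Y\subseteq\mathbb A^m$ be the variety with coordinate ring $k[y_1,\ldots,y_m]$. Let $h=\sum_\alpha h_\alpha x^\alpha$ run through a finite set of non-zero generators of its ideal. Write $\pr_i$ and $\pr_{0,i}$ for coordinate projections, and $e_i$ for the $i$-th unit multi-index. Let $\Pi_h(M)$ be the set of all $v\in M$ for which there are $v_\alpha\in M$, $|\alpha|\leq\deg h$, with
$$
v_{(0,\ldots,0)}=v,\qquad
(v_\alpha,v_{\alpha+e_i})\in\pr_{0,i}\Omega(M)\ \text{ for }|\alpha|<\deg h,\ 1\leq i\leq m,\qquad
\sum_\alpha h_\alpha v_\alpha=0.
$$
This is a definable subspace. Consider the following conditions on a module $M$:
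\begin{equation}\label{conditions}
\begin{gathered}
T(M)=0,\text{ and each of the spaces}\\
\Omega(M),\quad\pr_0\Omega(M),\quad\pr_0\Omega(M)+\pr_i\Omega(M),\quad\Pi_h(M)\\
\text{is one-dimensional.}
\end{gathered}
\end{equation}
They hold for $L$, with dimensions taken over $K$. If they hold for a finite-dimensional module $M$, then
$$
\Omega(M)=k\cdot(v,s_1v,\ldots,s_mv)
$$
for some $v\neq0$ and a unique $s(M)=(s_1,\ldots,s_m)\in k^m$. The conditions on the $\Pi_h$ say that $s(M)\in\overline Y$. Clearly $s(M)$ depends only on the isomorphism class of $M$.

Let $N_1,\ldots,N_t$ be the modules which occur in formula (D2) for $\Psi$ and for the definable subspaces in \eqref{conditions}. For $y\in\overline Y$, put
$$
\widetilde L_y=N\Big/\sum_{i=1}^mA(\nu_i-y_i\nu_0),
$$
where $y_i$ now denotes the $i$-th coordinate of $y$. By (D3), there is a dense open set $Y\subseteq\overline Y$ with the following properties. For $y\in Y$, the space $T(\widetilde L_y)$ is a submodule, and the quotients $L_y=\widetilde L_y/T(\widetilde L_y)$ are the values of a morphism $\sigma:Y\to\module(A,\dd)$. The numbers $r_j=\hom(N_j,L_y)$ do not depend on $y\in Y$. Each $L_y$ satisfies \eqref{conditions}, and $\Omega(L_y)$ is spanned by the image of $\nu$. In particular $s(L_y)=y$, so the $L_y$ are pairwise non-isomorphic.

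\smallskip
\noindent\emph{Step 4: the component.}
Put $X=\bigoplus_jN_j$ and $r=\sum_jr_j$. Let $C$ be an irreducible component of $W^r_X(\dd)$ containing $\sigma(Y)$. The set
$$
C^\circ=\{M\in C\mid\hom(N_j,M)\leq r_j\text{ for all }j\}
$$
is open in $C$ and contains $\sigma(Y)$. Since $\hom(X,M)\geq r$ on $C$, all these inequalities are equalities on $C^\circ$. By (D2), every $M\in C^\circ$ satisfies \eqref{conditions}, and $s:C^\circ\to\overline Y$ is a morphism. Moreover, the spaces
$$
\{\varphi\in\Hom_A(N,M)\mid\varphi(\nu)\in\Omega(M)\}
$$
form a vector bundle on $C^\circ$. Its fiber at $L_y$ contains the canonical epimorphism $N\to L_y$.

Consequently, for general $M\in C^\circ$, the point $y=s(M)$ lies in $Y$ and there is an epimorphism $\varphi:N\to M$ with $\varphi(\nu)\in\Omega(M)$. Then $\varphi(\nu_i)=y_i\varphi(\nu_0)$, so $\varphi$ factors through $\widetilde L_y$. Since $T(M)=0$, it factors through $L_y$. The resulting epimorphism $L_y\to M$ is an isomorphism, because the two modules have the same dimension. Thus $\GL(\dd)\sigma(Y)$ is dense in $C$, and $\sigma$ is a normal form for $C$.
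\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main-2}]
If $K=k$, take $\dd=0$. Otherwise, write $K=k(y_1,\ldots,y_m)$ with $y_1$ transcendental. Propositions \ref{slopes} and \ref{universal} give a Brill--Noether component $C$ with a normal form $Y\to C$ such that $k(Y)=K$. Part $(1)$ follows from \eqref{normal-form}. Part $(2)$ follows from Proposition \ref{grass}$(2)$ and $(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Suppose that $A$ is tame. Proposition \ref{tame-prop} gives $(2)$ and the formula for the transcendence degree. If $C$ is indecomposable, then $\sum_im_i\leq1$ in \eqref{general}, which gives $(3)$. Every Brill--Noether component has a normal form, so $(4)$ follows from $(2)$ and Proposition \ref{grass}$(1)$ and $(3)$.

Now suppose that $A$ is wild, and apply Theorem \ref{main-2} to the function field $K$ of an elliptic curve. A field containing $K$ is not unirational, that is, it does not embed in a purely transcendental extension of $k$. Hence $(2)$ and $(4)$ fail.

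To see that $(3)$ fails, choose a Brill--Noether component $C$ whose field of rational invariants is not unirational, with $\sum_i\dd(i)$ as small as possible. If $C$ were not indecomposable, Lemma \ref{sum} would give $C=\overline{C_1\oplus C_2}$ with smaller Brill--Noether components $C_1$ and $C_2$. The rational quotient of $C$ would then be dominated by the product of the rational quotients of $C_1$ and $C_2$. These are unirational by minimality, a contradiction. So $C$ is indecomposable, and its field is neither $k$ nor $k(t)$.
\end{proof}

\section{Concluding remarks}\label{remarks}
The proof shows that conditions $(2)$ and $(4)$ of Theorem \ref{main-1} remain equivalent to tameness when rationality is weakened to unirationality. There is thus no intermediate behavior: the fields of rational invariants on the Brill--Noether components of an algebra are either all purely transcendental, or they include every finitely generated field.

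For the conjecture on rational invariants in \cite[Section 7]{CC}, the situation is now as follows. Its assertions about tame algebras hold, by the case $r=0$ of Theorem \ref{main-1}. Its converse fails for irreducible components of module varieties, but holds for Brill--Noether components. The algebras of \cite{CKW} show the difference. They have an arrow $a:1\to2$, a loop $b$ at the vertex $2$ and relations $b^n=b^2a=0$, and they are wild for $n>6$. Every irreducible component of their module varieties has field of rational invariants $k$, while their Brill--Noether components realize all finitely generated fields.

Theorem \ref{main-2}$(1)$ is best possible, since fields of rational invariants are always finitely generated. Part $(2)$ prescribes only the stable birational type of a component of a quiver Grassmannian, and we make no claim about its birational type.

We have considered only the birational half of \cite[Theorem 1]{CC}. The other half, on moduli spaces of semi-stable modules, has been extended to special biserial algebras in \cite{CCKW}; see also \cite{CK}.

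Finally, Theorem \ref{main-2} does not decide the classical rationality problem for wild quivers, which is the case $r=0$ for a path algebra. There the fields are always unirational, and Schofield \cite{Sch} reduced the problem to that for tuples of matrices up to simultaneous conjugation. See \cite{Bel} for recent progress on it.

\end{document}
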